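\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{\bf A short proof of the volume asymptotics of quantum $6j$-symbols with a hyperideal vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
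\maketitle

\begin{abstract}
Belletti and Yang proved that the exponential growth rate of a sequence of quantum $6j$-symbols is the signed volume of a generalized hyperbolic tetrahedron, provided that one diagonal cofactor of the limiting Gram matrix is negative. We give a short self-contained proof, which treats all types of tetrahedra and all sizes of colors at once. The hypothesis cuts out a convex set on which the Racah sum visibly has no cancellation, the signed tetrahedron is described by four quadratic inequalities, and one trigonometric lemma connects the two. The classification of admissible $6$-tuples follows in a few lines. We also settle a flat boundary case that has to be added to the original statements.
\end{abstract}

\section{Introduction}

The Turaev-Viro invariants\,\cite{TV} are state sums whose local weights are quantum $6j$-symbols, and the volume conjecture of Chen and Yang\,\cite{CY} makes it important to know how these weights grow at $q=e^{2\pi\ii/r}$. For various ranges of colors, the growth rate was identified with the volume of a truncated hyperbolic tetrahedron in \cite{C,CM,BDKY}. Belletti and Yang\,\cite{BY} showed that a single hyperideal vertex is enough, if one allows generalized tetrahedra whose edge lengths and volume may be negative. Their proof is the only one we know in this generality. It lists the possible sign patterns of the cofactors of the Gram matrix, reduces the colors to three normal forms, and relies on long computations of the kind found in \cite{MY,U}. This paper answers the following question affirmatively.

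\begin{question}
Is there a proof that needs none of these case distinctions, and whose computations can all be checked by hand?
\end{question}

Throughout, $r$ is odd. For a sequence $(a_1^{(r)},\dots,a_6^{(r)})$ of $r$-admissible $6$-tuples, we write $S_r$ for the quantum $6j$-symbol at $q=e^{2\pi\ii/r}$. We assume that the limits
$$\alpha_k=\lim_{r\to\infty}\frac{2\pi a_k^{(r)}}{r}$$
exist, and we put $\theta_k=|\pi-\alpha_k|$. The tuple $\ba=(\alpha_1,\dots,\alpha_6)$ is then admissible. Let $G$ be the Gram matrix of $(\theta_1,\dots,\theta_6)$, and let $G_{ij}$ denote its \emph{cofactors}. These notions are recalled in Sections \ref{prelim} and \ref{ght}. The two results below are Theorems 1.2 and 1.4 of \cite{BY}, with the flat case added. The second is the main one.

\begin{theorem}\label{classification}
For every admissible $\ba$, the numbers $\theta_1,\dots,\theta_6$ are
\begin{enumerate}[(1)]
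\item the dihedral angles of a spherical, a generalized Euclidean or a generalized hyperbolic tetrahedron, or
\item the angles between four oriented lines in the Euclidean plane, or
\item the angles between four oriented geodesics in the hyperbolic plane, two of which coincide. This requires $\theta_k=\pi$ for some $k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Suppose that $G_{ii}<0$ for some $i$.
\begin{enumerate}[(1)]
\item If every $\theta_k<\pi$, then $\theta_1,\dots,\theta_6$ are the dihedral angles of a generalized hyperbolic tetrahedron $\Delta$. Otherwise $G$ has two equal rows and signature $(2,1)$; we then call $\Delta$ \emph{flat} and set $\Vol(\Delta)=0$.
\item In both cases,
$$\lim_{r\to\infty}\frac{2\pi}{r}\ln|S_r|=\Vol(\Delta).$$
\end{enumerate}
\end{theorem}

\begin{remark}
The flat case does occur. Take $a_4^{(r)}=0$ and let the other five colors equal $2\lfloor r/4\rfloor$. The angles are $(0,0,0,\pi,0,0)$, so $G_{44}=-4$ and $\det G=0$. The Gram matrix of a generalized hyperbolic tetrahedron is invertible, and this $G$ is not positive semidefinite either. So the two statements in the arXiv version of \cite{BY} need the exception made above. When every $\theta_k<\pi$, our statements coincide with theirs.
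\end{remark}

The proof has three ingredients.
\begin{enumerate}[(a)]
\item The Racah sum can be written with eight factorials in the denominator and none in the numerator. The condition $G_{44}<0$ says that their rescaled arguments form four pairs, each with sum in $(0,\pi)$. Hence the terms are positive, the limiting exponent is concave, and the parameter set is convex.
\item The union of the geometric pieces of a generalized hyperbolic tetrahedron, of any type, is the set where $\langle\bx,\bu_i\rangle\langle\bx,\bv_i\rangle\geqslant0$ for all $i$. Here $\bu_i$ are the normals and $\bv_i$ the vertices. This gives the continuity of the volume and the Schl\"afli formula without a list of types.
\item Lemma \ref{key} expresses the Gram cofactors in terms of the eight angles at the maximum of the exponent. It yields both the sign of $\det G$ and the signed edge lengths.
\end{enumerate}
From hyperbolic geometry we quote only the Schl\"afli formula for compact convex polyhedra and the volume of the regular ideal octahedron. No result of \cite{BY} is used.

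Several ideas come from earlier work. Estimating a sum of terms of one sign by its largest term is the method of Costantino\,\cite{C}, followed in \cite{CM,BDKY,BY}, and cotangents are paired to obtain concavity in \cite{BY}. Proving a volume formula by differentiation follows \cite{MY,U,BY}. The eight-factorial form of the sum parallels the Teschner-Vartanov integral\,\cite{TeV} as written in \cite{LMSWY}, and the eight angles are closely related to the octahedra of \cite{DL}. Regions defined by paired sign conditions are familiar from indefinite theta series\,\cite{Z,ABMP,FK}. Versions of identity (\ref{det}) and of the length formula in Section \ref{formula} are obtained in \cite{MY,U,CM,BY} by solving a quadratic equation and expanding. What we add is the uniform use of the pairing in (a), the description in (b), and the short derivation in (c).

\section{Preliminaries}\label{prelim}

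\subsection{Hyperbolic space}

Let $\mathbb E^{3,1}$ be $\mathbb R^4$ with the Lorentzian form $\langle\,,\rangle$ whose last coordinate is timelike, and let $\HH$ be the upper sheet of $\{\langle\bx,\bx\rangle=-1\}$. In the Klein model, a point $\bp$ of the unit ball of $\mathbb R^3$ stands for the line through $(\bp,1)$, and the volume element is $(1-|\bp|^2)^{-2}d\bp$. The Lobachevsky function
$$\Lambda(x)=-\int_0^x\ln|2\sin t|\,dt$$
is continuous, odd and $\pi$-periodic. The regular ideal octahedron has volume $8\Lambda(\pi/4)$; see \cite[Chapter 7]{T}.

\begin{theorem}[Schl\"afli; see \cite{M}]\label{classical}
In a smooth family of compact convex polyhedra in $\HH$ of fixed combinatorial type, $d\,\vol=-\frac12\sum_e\ell_e\,d\phi_e$, where $\ell_e$ is the length of the edge $e$ and $\phi_e$ is the interior dihedral angle at $e$.
\end{theorem}

\subsection{Indices and the Gram matrix}

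We label an edge by the two faces containing it, so that
$$(a_1,a_2,a_3,a_4,a_5,a_6)=(a_{12},a_{13},a_{23},a_{34},a_{24},a_{14}),$$
and likewise for $\alpha$ and $\theta$. For $\{i,j,k,l\}=\{1,2,3,4\}$, the edges $jk,jl,kl$ meet at the $i$-th vertex. The \emph{Gram matrix} $G$ is the symmetric $4\times4$ matrix with diagonal entries $1$ and off-diagonal entries $c_{ij}=-\cos\theta_{ij}=\cos\alpha_{ij}$. Expanding a $3\times3$ determinant gives
\begin{equation}\label{G34}
G_{34}=c_{13}c_{14}+c_{23}c_{24}-c_{12}(c_{13}c_{24}+c_{14}c_{23})-c_{34}\sin^2\alpha_{12},
\end{equation}
and Jacobi's identity for complementary minors gives
\begin{equation}\label{jacobi}
G_{33}G_{44}-G_{34}^2=\sin^2\alpha_{12}\,\det G .
\end{equation}
The diagonal cofactors are values of the function
\begin{equation}\label{heron}
\begin{split}
H(a,b,c)&=1-\cos^2a-\cos^2b-\cos^2c+2\cos a\cos b\cos c\\
&=4\sin h\,\sin(h-a)\sin(h-b)\sin(h-c),\qquad h=\tfrac12(a+b+c).
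\end{split}
\end{equation}

\subsection{Quantum $6j$-symbols}

Put
\begin{align*}
T_i&=\tfrac12(a_{jk}+a_{jl}+a_{kl})&&\text{for }\{i,j,k,l\}=\{1,2,3,4\},\\
Q_i&=\tfrac12(a_{ij}+a_{ik}+a_{j4}+a_{k4})&&\text{for }\{i,j,k\}=\{1,2,3\},
\end{align*}
and $Q_4=r-2$. Integers $a_{ij}\in\{0,\dots,r-2\}$ are \emph{$r$-admissible} if the three colors at each vertex satisfy the triangle inequalities and have an even sum that is at most $2(r-2)$. Let $[n]=\sin(2\pi n/r)/\sin(2\pi/r)$ and $[n]!=[1]\cdots[n]$. Up to a factor of modulus one, the quantum $6j$-symbol is
\begin{equation}\label{racah}
\prod_{i=1}^4\Bigg|\frac{\prod_{j=1}^3[Q_j-T_i]!}{[T_i+1]!}\Bigg|^{1/2}\ \sum_{z=\max T_i}^{\min\{Q_1,Q_2,Q_3\}}\frac{(-1)^z[z+1]!}{\prod_{i=1}^4[z-T_i]!\prod_{j=1}^3[Q_j-z]!}.
\end{equation}
The prefactor is the usual product of four triangle coefficients, because the twelve numbers $Q_j-T_i$ with $j\leqslant3$ are the numbers $\frac12(a+b-c)$ formed at the four vertices (see (\ref{table})). Formula (\ref{racah}) is unchanged when the four faces are relabeled.

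A real $6$-tuple $\ba$ is \emph{admissible} if its three entries at each vertex satisfy the triangle inequalities and have sum at most $4\pi$. This forces $\alpha_{ij}\in[0,2\pi]$.

\section{Generalized hyperbolic tetrahedra}\label{ght}

The definitions in this section are those of \cite[Section 3]{BY}, in projective form. The only change is that we scale the vertices by different positive factors, which affects nothing.

\subsection{Dihedral angles and a criterion}

\begin{definition}
A \emph{generalized hyperbolic tetrahedron} $\Delta$ is a basis $\bv_1,\dots,\bv_4$ of $\mathbb E^{3,1}$, each vector taken up to a positive factor, such that the projective line through any two of them meets $\overline{\HH}$. The vertex $\bv_i$ is \emph{regular}, \emph{ideal} or \emph{hyperideal} if $\langle\bv_i,\bv_i\rangle$ is negative, zero or positive.
\end{definition}

The projective plane through three vertices contains three non-concurrent lines meeting $\overline{\HH}$, so it meets $\HH$ and has a spacelike normal. We may therefore choose unit \emph{outward normals} $\bu_i$, and scale the vertices, so that
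$$\langle\bu_i,\bv_j\rangle=-\delta_{ij}.$$
For $\{i,j,k,l\}=\{1,2,3,4\}$, the spans of $\bu_i,\bu_j$ and of $\bv_k,\bv_l$ are orthogonal complements. The second meets $\overline{\HH}$ exactly when it is not positive definite. So the condition in the definition is equivalent to
\begin{equation}\label{star}
\text{no span of two normals }\bu_i,\bu_j\text{ contains a timelike vector,}
\end{equation}
that is, to $|\langle\bu_i,\bu_j\rangle|\leqslant1$. The \emph{dihedral angles} $\theta_{ij}\in[0,\pi]$ are defined by $\langle\bu_i,\bu_j\rangle=-\cos\theta_{ij}$. The next lemma is the dual basis argument of \cite{L,U,BY}.

\begin{lemma}\label{criterion}
Numbers $\theta_{ij}\in[0,\pi]$ are the dihedral angles of a generalized hyperbolic tetrahedron if and only if $G$ has signature $(3,1)$. The tetrahedron is unique up to $O(3,1)$, and locally its normals can be chosen to depend smoothly on $G$.
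\end{lemma}

\begin{proof}
A symmetric matrix is the matrix of inner products of a basis $\bu_1,\dots,\bu_4$ of $\mathbb E^{3,1}$ exactly when it has signature $(3,1)$, and the basis is then unique up to $O(3,1)$. For $G$, such a basis satisfies (\ref{star}), so the negative of its dual basis is the required tetrahedron. The last claim holds because the map from bases to matrices of inner products is a submersion.
\end{proof}

We shall work with the eight linear forms
$$t_i(\bx)=-\langle\bx,\bu_i\rangle,\qquad s_i(\bx)=-\langle\bx,\bv_i\rangle .$$
They satisfy $\bx=\sum t_i\bv_i=\sum s_i\bu_i$. Therefore
\begin{equation}\label{st}
t=-Gs,\qquad -\langle\bx,\bx\rangle=\sum_{i=1}^4s_it_i,\qquad \langle\bv_k,\bv_l\rangle=\frac{G_{kl}}{\det G}.
\end{equation}
The \emph{face planes} are $F_i=\HH\cap\{t_i=0\}$. The \emph{planes of truncation} are $\Pi_i=\HH\cap\{s_i=0\}$, and $\Pi_i$ is nonempty only when $\bv_i$ is hyperideal. By (\ref{star}) the planes $\Pi_i$ are pairwise disjoint, and $\Pi_j$ is orthogonal to $F_i$ for $i\ne j$. The central object of this section is
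$$\Omega=\{\bx\in\HH\ |\ s_i(\bx)\,t_i(\bx)\geqslant0\ \text{ for }i=1,2,3,4\}.$$

\subsection{Edge lengths}

Let $\{i,j,k,l\}=\{1,2,3,4\}$ and $0<\theta_{ij}<\pi$, so that $F_i\cap F_j$ is a geodesic. The vertex $\bv_k$ marks a point of its closure: the vertex itself if it is regular or ideal, and the intersection with $\Pi_k$ if it is hyperideal. The \emph{geometric edge} is the segment between the points marked by $\bv_k$ and $\bv_l$. Its \emph{length} $l_{ij}$ is its hyperbolic length, taken with a minus sign if $G_{kl}\leqslant0$. If $\theta_{ij}\in\{0,\pi\}$, the edge is a single point at infinity.

\begin{lemma}\label{edge}
Let $0<\theta_{ij}<\pi$. The geometric edge is $\Omega\cap F_i\cap F_j$, and in its interior $t_kt_l$ has the sign of $G_{kl}$. If $\bv_k$ and $\bv_l$ are not ideal, then
\begin{equation}\label{length}
l_{ij}=\frac12\ln\Bigg|\frac{G_{kl}+\sqrt{G_{kl}^2-G_{kk}G_{ll}}}{G_{kl}-\sqrt{G_{kl}^2-G_{kk}G_{ll}}}\Bigg|.
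\end{equation}
\end{lemma}

\begin{proof}
Parametrize the geodesic by arc length as $e^\rho\mathbf e_++e^{-\rho}\mathbf e_-$, where $\mathbf e_\pm$ are null and $\langle\mathbf e_+,\mathbf e_-\rangle=-\frac12$. Write $\bv_k=m_k\mathbf e_++n_k\mathbf e_-$ and $\bv_l=m_l\mathbf e_++n_l\mathbf e_-$, and put $d=m_kn_l-m_ln_k\neq0$. Along the geodesic,
\begin{align*}
2s_k&=n_ke^\rho+m_ke^{-\rho},& d\,t_l&=m_ke^{-\rho}-n_ke^\rho,\\
2s_l&=n_le^\rho+m_le^{-\rho},& d\,t_k&=n_le^\rho-m_le^{-\rho}.
\end{align*}
So $\bv_k$ marks the point $\rho_k=\frac12\ln|m_k/n_k|\in[-\infty,\infty]$, and similarly for $\bv_l$. Since $s_kt_k+s_lt_l=1$, both summands are nonnegative if and only if their product is. Now
$$4d^2s_kt_ks_lt_l=(m_k^2e^{-2\rho}-n_k^2e^{2\rho})(n_l^2e^{2\rho}-m_l^2e^{-2\rho})$$
is nonnegative exactly for $\rho$ between $\rho_k$ and $\rho_l$. This proves the first claim. Strictly between these points, $s_ks_l$ and $t_kt_l$ have the same sign, and
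$$s_ks_l+\tfrac14d^2\,t_kt_l=\tfrac12(m_kn_l+m_ln_k)=-\langle\bv_k,\bv_l\rangle=G_{kl}/|\det G|.$$
This proves the second claim. Finally, $|\rho_k-\rho_l|=\frac12\big|\ln|m_kn_l/(m_ln_k)|\big|$. By (\ref{st}), the numbers $m_kn_l|\det G|$ and $m_ln_k|\det G|$ have sum $2G_{kl}$ and product $G_{kk}G_{ll}$. They are therefore the numerator and denominator in (\ref{length}), in some order. The right side of (\ref{length}) has the sign of $G_{kl}$, so the formula follows.
\end{proof}

\subsection{Volume and the Schl\"afli formula}

The \emph{geometric faces} of $\Delta$ are the regions of the planes $F_i$ enclosed by the geometric edges and the lines $F_i\cap\Pi_j$. The \emph{geometric pieces} are the regions of $\HH$ enclosed by the geometric faces and the planes $\Pi_j$. The four face planes cut projective space into eight tetrahedra, spanned by $\pm\bv_1,\dots,\pm\bv_4$. The \emph{volume} $\Vol(\Delta)$ is the sum of the volumes of the pieces, each counted positively or negatively according as the tetrahedron containing it has an even or odd number of minus signs. In other words, a piece is counted with the sign of $t_1t_2t_3t_4$.

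For $\epsilon\in\{\pm1\}^4$, let
$$P_\epsilon=\{\bx\in\HH\ |\ \epsilon_is_i\geqslant0\text{ and }\epsilon_it_i\geqslant0\text{ for all }i\}.$$

\begin{lemma}\label{pieces}
The geometric pieces are the sets $P_\epsilon$ with nonempty interior, and hence
\begin{equation}\label{vol}
\Vol(\Delta)=\sum_\epsilon\epsilon_1\epsilon_2\epsilon_3\epsilon_4\,\vol(P_\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{st}), the inequalities defining $P_\epsilon$ imply $\langle\bx,\bx\rangle\leqslant0$. So in the Klein model $P_\epsilon$ comes from a convex polytope in the closed unit ball, and it has finite volume. The union of the $P_\epsilon$ is $\Omega$, and two of them meet only where some pair $s_i,t_i$ vanishes.

The product $s_it_i$ changes sign across $F_i$ and $\Pi_i$ and nowhere else. Thus the boundary of $\Omega$, counted mod $2$, consists of the sets $\Omega\cap F_i$ and $\Omega\cap\Pi_i$. For the same reason, the boundary of $\Omega\cap F_i$ within $F_i$ consists of segments of the lines $F_i\cap\Pi_j$ and of the sets $\Omega\cap F_i\cap F_j$, which are the geometric edges by Lemma \ref{edge}. So the sets $\Omega\cap F_i$ make up the geometric faces, and $\Omega$ is the region that they enclose together with the planes $\Pi_j$. There is only one such region of finite volume. Indeed, two of them would differ by a union of components of the complement of the disjoint planes $\Pi_j$, and every such component has infinite volume.
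\end{proof}

\begin{proposition}\label{continuity}
$\Vol(\Delta)$ is a continuous function of the dihedral angles.
\end{proposition}

\begin{proof}
Let the normals run through a convergent sequence of generalized hyperbolic tetrahedra, together with its limit. The indicator functions of the $P_\epsilon$ converge almost everywhere. By (\ref{vol}), it suffices to show that the volume of $\Omega$ near the sphere at infinity is uniformly small.

Let $\bx=(\bp,1)$ with $|\bp|\leqslant1$. The vector $\bx=\sum s_i\bu_i$ is not spacelike, so at least two of the $s_i$ are nonzero. By compactness there is a uniform $c>0$ such that at least two of them satisfy $|s_i|\geqslant c$. Now let $\bp\in\Omega$ lie in the shell $\delta/2\leqslant1-|\bp|^2\leqslant\delta$. Then $0\leqslant s_it_i\leqslant\delta$ for every $i$ by (\ref{st}), so
$$|t_i|\leqslant\delta/c\quad\text{and}\quad|t_j|\leqslant\delta/c\qquad\text{for some }i\ne j.$$
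The $\mathbb R^3$-components of $\bu_i$ and $\bu_j$ are linearly independent, since otherwise their span would contain $(0,0,0,1)$, contrary to (\ref{star}). So these two inequalities define a Euclidean cylinder whose cross-section has area $O(\delta^2)$, uniformly. Any line meets the shell in total length at most $2\sqrt\delta$, and the volume density in the shell is at most $4\delta^{-2}$. Hence the part of $\Omega$ in the shell has volume $O(\sqrt\delta)$. Summing over $\delta,\delta/2,\delta/4,\dots$ gives the same bound for the part of $\Omega$ where $1-|\bp|^2\leqslant\delta$.
\end{proof}

Call $G$ \emph{generic} if all its minors, of all sizes, are nonzero. We need the Schl\"afli formula of \cite{BY} only in this case.

\begin{proposition}\label{schlafli}
Near a tetrahedron with generic Gram matrix, $d\,\Vol(\Delta)=-\frac12\sum_{i<j}l_{ij}\,d\theta_{ij}$.
\end{proposition}

\begin{proof}
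Since $t=-Gs$, any four of the eight forms $s_i,t_i$ are linearly independent. A point at infinity of $P_\epsilon$ would have $s_it_i=0$ for all four $i$, which is impossible. So each nonempty $P_\epsilon$ is a compact convex polyhedron bounded by planes in general position, and its combinatorial type is locally constant. Apply Theorem \ref{classical} to each term of (\ref{vol}). The planes $\Pi_i$ are disjoint, so there are three kinds of edges.

An edge in $F_i\cap\Pi_j$ with $i\neq j$ has constant angle $\pi/2$ and contributes nothing.

An edge of $P_\epsilon$ in $F_i\cap\Pi_i$ is also an edge of the piece obtained by reversing $\epsilon_i$. The two pieces have equal angles there and opposite signs, so the contributions cancel.

An edge of $P_\epsilon$ in $F_i\cap F_j$ has angle $\theta_{ij}$ if $\epsilon_i\epsilon_j=1$, and $\pi-\theta_{ij}$ otherwise. If its length is $\ell$, it contributes $-\frac12\epsilon_k\epsilon_l\,\ell\,d\theta_{ij}$. These edges tile $\Omega\cap F_i\cap F_j$, and by Lemma \ref{edge} each has $\epsilon_k\epsilon_l$ equal to the sign of $G_{kl}$. Their total contribution is $-\frac12l_{ij}\,d\theta_{ij}$.
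\end{proof}

\section{Classification of admissible $6$-tuples}

\subsection{A convex parameter set}

Define $\tau_1,\dots,\tau_4$ and $\eta_1,\eta_2,\eta_3$ from $\ba$ by the formulas for $T_i$ and $Q_i$, and put $\eta_4=2\pi$. The differences $\eta_j-\tau_i$, with $j$ indexing the rows, are
\begin{equation}\label{table}
\begin{bmatrix}
\tau_4-\alpha_{23}&\tau_3-\alpha_{14}&\tau_2-\alpha_{14}&\tau_1-\alpha_{23}\\
\tau_3-\alpha_{24}&\tau_4-\alpha_{13}&\tau_1-\alpha_{24}&\tau_2-\alpha_{13}\\
\tau_2-\alpha_{34}&\tau_1-\alpha_{34}&\tau_4-\alpha_{12}&\tau_3-\alpha_{12}\\
2\pi-\tau_1&2\pi-\tau_2&2\pi-\tau_3&2\pi-\tau_4
\end{bmatrix}.
\end{equation}
Thus $\ba$ is admissible if and only if all sixteen entries are nonnegative. The four entries displaying $\tau_m$ add up to $2\pi$, and (\ref{heron}) shows that
\begin{equation}\label{Gmm}
G_{mm}=-4\times(\text{the product of the sines of these four entries}).
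\end{equation}
At most one of four nonnegative numbers with sum $2\pi$ can exceed $\pi$. So the product of their sines is positive exactly when they all lie in $(0,\pi)$. Taking $m=4$, we find that the admissible tuples with $G_{44}<0$ form the \emph{convex} set
$$\D=\{\ba\ |\ \eta_j\geqslant\tau_i\text{ for all }i,j,\ \text{ and }\ 0<\eta_i-\tau_i<\pi\text{ for all }i\}.$$
The point $\boldsymbol\pi=(\pi,\dots,\pi)$ lies in its interior. After relabeling the faces, we may assume in Theorem \ref{main} that $\ba\in\D$.

For a real variable $\xi$, put
$$x_i=\xi-\tau_i,\qquad y_i=\eta_i-\xi,\qquad f(\xi)=\prod_{i=1}^4\sin x_i-\prod_{i=1}^4\sin y_i,$$
and let $I=[\max\tau_i,\min\eta_j]$. The eight angles $x_i,y_i$ add up to $2\pi$, and (\ref{table}) gives
\begin{equation}\label{alphas}
\alpha_{ij}=x_i+x_j+y_i+y_j,\qquad\alpha_{k4}=x_k+x_4+y_i+y_j\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
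If $\ba\in\D$ and $\xi\in I$, then
\begin{equation}\label{pairs}
x_i\geqslant0,\qquad y_i\geqslant0,\qquad 0<x_i+y_i<\pi\qquad\text{for all }i.
\end{equation}
A relabeling of the faces permutes the $x_i$ and permutes the $y_i$, so it preserves $f$ and $I$.

\subsection{A trigonometric identity}

\begin{lemma}\label{key}
Let $\ba\in\mathbb R^6$. Suppose that $f(\xi)=0$ and that the eight numbers $\sin x_i,\sin y_i$ are nonzero. Put
$$\lambda=\frac{\sin x_3\sin x_4}{\sin y_1\sin y_2},\qquad A=\prod_{i,j\in\{1,2\}}\sin(x_i+y_j),\qquad B=\prod_{i,j\in\{3,4\}}\sin(x_i+y_j).$$
Then
$$16AB=G_{33}G_{44},\qquad \lambda A+\lambda^{-1}B=\tfrac12G_{34},\qquad \lambda A-\lambda^{-1}B=\sin\alpha_{12}\,f'(\xi).$$
\end{lemma}

\begin{proof}
The first identity follows from (\ref{table}) and (\ref{Gmm}). For the other two, abbreviate
\begin{align*}
X&=x_1+x_2,&Y&=y_1+y_2,&\mu&=\sin x_1\sin x_2,&\nu&=\sin y_1\sin y_2,\\
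\tilde X&=x_3+x_4,&\tilde Y&=y_3+y_4,&\tilde\mu&=\sin x_3\sin x_4,&\tilde\nu&=\sin y_3\sin y_4.
\end{align*}
Then $f=\mu\tilde\mu-\nu\tilde\nu$, so the hypothesis says that $\tilde\mu=\lambda\nu$ and $\tilde\nu=\lambda\mu$. Let $\sigma=\alpha_{12}$ and $\omega=e^{\ii\sigma}$. By (\ref{alphas}), we have $\sigma=X+Y=2\pi-\tilde X-\tilde Y$ and $\alpha_{34}=\tilde X+Y$. View $\mathbb C$ as the Euclidean plane with dot product $z\cdot w=\mathrm{Re}(z\bar w)$, and consider the four vectors
\begin{align*}
Z&=\cos(x_1-x_2)-\omega\cos(y_1-y_2),&E&=\cos X-\omega\cos Y=-\ii\,\sin\sigma\,e^{\ii Y},\\
\tilde Z&=\cos(y_3-y_4)-\omega\cos(x_3-x_4),&\tilde E&=\cos\tilde Y-\omega\cos\tilde X=-\ii\,\sin\sigma\,e^{-\ii\tilde X}.
\end{align*}
We claim that
\begin{equation}\label{three}
4A=|Z|^2-|E|^2,\qquad 4B=|\tilde Z|^2-|\tilde E|^2,\qquad G_{34}=Z\cdot\tilde Z-E\cdot\tilde E.
\end{equation}
Since $|E|^2=\sin^2\sigma$, we have $|Z|^2-|E|^2=-H(x_1-x_2,\,y_1-y_2,\,X+Y)$, which is $4A$ by (\ref{heron}). The formula for $B$ is obtained in the same way, using $\cos\sigma=\cos(\tilde X+\tilde Y)$. For the third formula, note that
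\begin{align*}
x_1-x_2&=\tfrac12(\alpha_{13}+\alpha_{14}-\alpha_{23}-\alpha_{24}),&y_1-y_2&=\tfrac12(\alpha_{13}-\alpha_{14}-\alpha_{23}+\alpha_{24}),\\
x_3-x_4&=\tfrac12(\alpha_{13}-\alpha_{14}+\alpha_{23}-\alpha_{24}),&y_3-y_4&=\tfrac12(\alpha_{13}+\alpha_{14}+\alpha_{23}+\alpha_{24})-2\pi.
\end{align*}
The product-to-sum formula therefore gives
\begin{align*}
\cos(x_1-x_2)\cos(y_3-y_4)+\cos(y_1-y_2)\cos(x_3-x_4)&=c_{13}c_{14}+c_{23}c_{24},\\
\cos(x_1-x_2)\cos(x_3-x_4)+\cos(y_1-y_2)\cos(y_3-y_4)&=c_{13}c_{24}+c_{14}c_{23}.
\end{align*}
Now $Z\cdot\tilde Z$ is the first line minus $c_{12}$ times the second, and $E\cdot\tilde E=c_{34}\sin^2\sigma$. Comparing with (\ref{G34}) proves (\ref{three}).

Put $N=\mu-\omega\nu$. Then $Z=E+2N$, and the hypothesis gives $\tilde Z=\tilde E+2\lambda N$. Substituting in (\ref{three}),
$$\lambda A=\lambda|N|^2+\lambda N\cdot E,\qquad\lambda^{-1}B=\lambda|N|^2+N\cdot\tilde E,\qquad\tfrac12G_{34}=2\lambda|N|^2+\lambda N\cdot E+N\cdot\tilde E.$$
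This proves the second identity. Finally, the polar forms of $E$ and $\tilde E$ give
$$N\cdot E=\sin\sigma\,(\mu\sin Y+\nu\sin X),\qquad N\cdot\tilde E=-\sin\sigma\,(\mu\sin\tilde X+\nu\sin\tilde Y).$$
Hence
$$\lambda A-\lambda^{-1}B=\sin\sigma\,\big(\tilde\mu\sin X+\mu\sin\tilde X+\tilde\nu\sin Y+\nu\sin\tilde Y\big).$$
The last bracket is $f'(\xi)$, because the $\xi$-derivatives of $\mu,\tilde\mu,\nu,\tilde\nu$ are $\sin X$, $\sin\tilde X$, $-\sin Y$, $-\sin\tilde Y$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} (1) and Theorem \ref{classification}}

\begin{lemma}\label{zero}
Let $\ba\in\D$. There is $\xi_0\in I$ with $f(\xi_0)=0$ and
\begin{equation}\label{det}
\det G=-4f'(\xi_0)^2 .
\end{equation}
If every $\theta_{ij}<\pi$, then $f'(\xi_0)>0$. If $\ba$ is interior to $\D$, then $\xi_0$ is interior to $I$.
\end{lemma}

\begin{proof}
Suppose first that $\ba$ is interior to $\D$. Then $I$ has positive length. By (\ref{pairs}), $f$ is negative at its left end and positive at its right end. So $f$ has a zero $\xi_0$, and every zero in $I$ is interior and has all eight sines positive. Lemma \ref{key} gives
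$$G_{34}^2-G_{33}G_{44}=4(\lambda A-\lambda^{-1}B)^2=4\sin^2\alpha_{12}\,f'(\xi_0)^2.$$
If $\sin\alpha_{12}\ne0$, then (\ref{det}) follows from (\ref{jacobi}). Such $\ba$ are dense in $\D$, and passing to a convergent subsequence of the points $\xi_0$ gives the first claim for all $\ba\in\D$.

If all eight angles are positive at $\xi_0$, then (\ref{pairs}) gives
\begin{equation}\label{cot}
\cot x_i+\cot y_i=\frac{\sin(x_i+y_i)}{\sin x_i\sin y_i}>0,
\end{equation}
and so $f'(\xi_0)=\prod_i\sin x_i\cdot\sum_i(\cot x_i+\cot y_i)>0$. Otherwise both products in $f$ vanish, say $x_m=y_n=0$, and
$$f'(\xi_0)=\prod_{i\neq m}\sin x_i+\prod_{i\ne n}\sin y_i\geqslant0.$$
Equality requires two of the $x_i$ and two of the $y_i$ to vanish. Their index pairs are complementary, because $x_i+y_i>0$. By (\ref{alphas}), some $\alpha_{k4}$ is then $0$ or $2\pi$, that is, $\theta_{k4}=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
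Let $\ba\in\D$. The upper left $3\times3$ block of $G$ has negative determinant and positive trace, so its signature is $(2,1)$. If every $\theta_{ij}<\pi$, then $\det G<0$ by Lemma \ref{zero}. Hence $G$ has signature $(3,1)$, and Lemma \ref{criterion} applies.

If $\theta_{ij}=\pi$, then $\alpha_{ij}$ is $0$ or $2\pi$. For $k\neq i,j$, admissibility forces $\alpha_{ik}=\alpha_{jk}$ or $\alpha_{ik}+\alpha_{jk}=2\pi$, respectively. So rows $i$ and $j$ of $G$ are equal, and $G$ has signature $(2,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Each configuration in the theorem is specified by four unit normals with $\langle\bu_i,\bu_j\rangle=-\cos\theta_{ij}$. They form a basis of $\mathbb R^4$ for a spherical tetrahedron, span $\mathbb R^3$ for a generalized Euclidean tetrahedron, lie in $\mathbb R^2$ for lines, and lie in $\mathbb E^{2,1}$ for geodesics.

If $G$ is positive semidefinite, we obtain one of the first three of these, according as its rank is $4$, $3$ or at most $2$. If some $G_{ii}<0$, we apply Theorem \ref{main} (1), whose proof used only the admissibility of $\ba$; the flat case gives (3). In the remaining case all principal minors of size at most $3$ are nonnegative and $\det G<0$. Then the $3\times3$ principal submatrices are positive semidefinite, so $G$ has signature $(3,1)$, and Lemma \ref{criterion} applies.
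\end{proof}

\section{A volume formula}\label{formula}

For $\ba\in\D$, define
$$V(\ba,\xi)=\sum_{i=1}^4\big(\Lambda(x_i)+\Lambda(y_i)\big)-\frac12\sum_{i,j=1}^4\Lambda(x_i+y_j),\qquad W(\ba)=\max_{\xi\in I}V(\ba,\xi).$$
The double sum does not depend on $\xi$. The function $W$ is continuous on $\D$, because $V$ and the endpoints of $I$ are continuous.

\begin{theorem}\label{volume}
For every $\ba\in\D$, we have $\Vol(\Delta)=W(\ba)$.
\end{theorem}

\begin{proof}
\emph{Step 1. The two sides have the same differential at generic points.} Suppose that $G$ is generic. Then $\sin\alpha_{ij}\neq0$ for all $i,j$. By (\ref{Gmm}), no entry of (\ref{table}) has vanishing sine, so $\ba$ is interior to $\D$. In the interior of $I$, we have by (\ref{cot})
$$\frac{\partial V}{\partial\xi}=\ln\frac{\prod\sin y_i}{\prod\sin x_i},\qquad\frac{\partial^2V}{\partial\xi^2}=-\sum_{i=1}^4(\cot x_i+\cot y_i)<0 .$$
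So the point $\xi_0$ of Lemma \ref{zero} is the unique maximum of $V$, and it depends smoothly on $\ba$ by the implicit function theorem. We may therefore differentiate $W$ with $\xi=\xi_0$ held fixed. The derivatives with respect to $\alpha_{12}$ are $-\frac12$ for $x_3,x_4$, are $\frac12$ for $y_1,y_2$, and are $0$ for the other four angles. In the notation of Lemma \ref{key},
$$\frac{\partial W}{\partial\alpha_{12}}=\frac12\ln\lambda+\frac14\ln\Big|\frac AB\Big|=\frac14\ln\Big|\frac{\lambda A}{\lambda^{-1}B}\Big|.$$
Let $\kappa$ be the sign of $\sin\alpha_{12}$, so that $d\theta_{12}=-\kappa\,d\alpha_{12}$. Since $f'(\xi_0)>0$, Lemma \ref{key} gives
$$4\lambda A=G_{34}+\kappa\sqrt{G_{34}^2-G_{33}G_{44}},\qquad4\lambda^{-1}B=G_{34}-\kappa\sqrt{G_{34}^2-G_{33}G_{44}}.$$
By (\ref{length}) and Proposition \ref{schlafli},
$$\frac{\partial W}{\partial\alpha_{12}}=\frac{\kappa\,l_{12}}2=\frac{\partial\,\Vol(\Delta)}{\partial\alpha_{12}}.$$
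This computation used only that $\xi_0$ is a nondegenerate interior maximum, that the eight sines are positive, and that $f'(\xi_0)>0$. These facts, and the function $V$, are unaffected by relabeling the faces. So the computation applies to all six edges.

\smallskip
\emph{Step 2. The difference is constant on the convex set $\D^*=\D\cap(0,2\pi)^6$ of non-flat tuples.} By Proposition \ref{continuity}, the function $W-\Vol$ is continuous on $\D^*$. The product of all minors of $G$ is a real-analytic function of $\ba$ that is not identically zero. So we can fix a generic point of $\D^*$, and the segment from it to any other point of $\D^*$ contains only finitely many non-generic points. By Step 1, $W-\Vol$ is constant along this segment.

\smallskip
\emph{Step 3. The constant is zero.} At $\ba=\boldsymbol\pi$, all $x_i+y_j$ equal $\pi/2$, and the maximum is at $x_i=y_i=\pi/4$. Thus $W=8\Lambda(\pi/4)$. On the geometric side, $t_i=\Sigma-2s_i$, where $\Sigma=s_1+s_2+s_3+s_4$. So $\Omega$ is the single positive piece on which $0\leqslant s_i/\Sigma\leqslant\frac12$ for all $i$. This is the octahedron whose vertices are the six null vectors $\bu_i+\bu_j$. Their inner products are $-2$ for adjacent vertices and $-4$ for opposite ones, so it is the regular ideal octahedron, of volume $8\Lambda(\pi/4)$.

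\smallskip
\emph{Step 4. Flat tuples.} By (\ref{alphas}) and (\ref{pairs}), the angles $\theta_{12},\theta_{13},\theta_{23}$ are less than $\pi$. So we may assume that $\theta_{34}=\pi$. Then for $\xi\in I$, either $x_3=x_4=y_1=y_2=0$ or $x_1=x_2=y_3=y_4=0$. In the first case, $V$ reduces to
$$-\tfrac12\big(\Lambda(x_1+y_3)+\Lambda(x_2+y_4)+\Lambda(x_1+y_4)+\Lambda(x_2+y_3)\big).$$
This vanishes because $x_1+x_2+y_3+y_4=2\pi$ and $\Lambda$ is odd and $\pi$-periodic. The second case is the same with the letters $x$ and $y$ exchanged. Hence $W=0=\Vol(\Delta)$.
\end{proof}

\section{Growth of quantum $6j$-symbols}

Put $\{n\}=2\sin(2\pi n/r)$ and $\{n\}!=\{1\}\cdots\{n\}$. The following estimate is standard\,\cite{GL,DK}.

\begin{lemma}\label{factorial}
Uniformly for $0\leqslant n<r$,
$$\frac{2\pi}r\ln|\{n\}!|=-\Lambda\Big(\frac{2\pi n}r\Big)+O\Big(\frac{\ln r}r\Big).$$
\end{lemma}

\begin{proof}
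The left side is a Riemann sum of step $2\pi/r$ for the function $\ln|2\sin t|$, which is monotone on each quarter of $[0,2\pi]$. Since $r$ is odd, the nodes are at distance at least $\pi/r$ from the logarithmic singularities $0,\pi,2\pi$. Comparing sum and integral on each quarter gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We may assume that $\ba\in\D$. The terms of (\ref{racah}) with $z>r-2=Q_4$ vanish, because $[r]=0$. Since $\{r-n\}=-\{n\}$ and $r$ is odd,
$$\{n\}!\,\{r-1-n\}!=(-1)^n\{r-1\}!\qquad\text{for }0\leqslant n<r.$$
Also $|\{r-1\}!|=\prod_{k=1}^{r-1}|1-q^{2k}|=r$. Substitute $[n]=\{n\}/\{1\}$ in (\ref{racah}), and apply the displayed identity with $n=z+1$ and with $n=T_i+1$. The signs $(-1)^z$ cancel, and we obtain
\begin{equation}\label{symmetric}
|S_r|=\frac{\{1\}}r\prod_{i,j=1}^4\big|\{Q_j-T_i\}!\big|^{1/2}\ \Bigg|\sum_{z=\max T_i}^{\min Q_j}\ \prod_{i=1}^4\frac1{\{z-T_i\}!\,\{Q_i-z\}!}\Bigg|,
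\end{equation}
where the minimum now includes $Q_4$. The sum is nonempty by $r$-admissibility.

Since $\eta_i-\tau_i<\pi$, we have $Q_i-T_i<r/2$ for all $i$ once $r$ is large. Both $z-T_i$ and $Q_i-z$ lie in $[0,Q_i-T_i]$, and $\{n\}>0$ for $0<n<r/2$. So every term of the sum in (\ref{symmetric}) is positive, and the sum lies between its largest term and $r$ times that term. By Lemma \ref{factorial} and the uniform continuity of $\Lambda$,
$$\frac{2\pi}r\ln|S_r|=\max_zV\Big(\ba,\frac{2\pi z}r\Big)+o(1).$$
The set of points $2\pi z/r$ converges to $I$ in the Hausdorff metric, also when $I$ is a single point. Hence the right side tends to $W(\ba)$, which equals $\Vol(\Delta)$ by Theorem \ref{volume}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMP} S. Alexandrov, S. Banerjee, J. Manschot and B. Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. 24 (2018).

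\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni and T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the volume conjecture}, J. Differential Geom. 120 (2022).

\bibitem{BY} G. Belletti and T. Yang, \emph{Asymptotics of quantum $6j$-symbols and generalized hyperbolic tetrahedra}, J. Topol. 18 (2025); arXiv:2308.13864. Statements and numbering are quoted from the arXiv version of August 2023.

\bibitem{CM} Q. Chen and J. Murakami, \emph{Asymptotics of quantum $6j$ symbols}, J. Differential Geom. 123 (2023), 1--20.

\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018).

\bibitem{C} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. 11 (2007), 1831--1854.

\bibitem{DK} R. Detcherry and E. Kalfagianni, \emph{Gromov norm and Turaev-Viro invariants of $3$-manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

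\bibitem{DL} P. Doyle and G. Leibon, \emph{23040 symmetries of hyperbolic tetrahedra}, arXiv:math/0309187.

\bibitem{FK} J. Funke and S. Kudla, \emph{Theta integrals and generalized error functions, II}, arXiv:1708.02969.

\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, \emph{Asymptotics of the colored Jones function of a knot}, Geom. Topol. 15 (2011).

\bibitem{LMSWY} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{Asymptotics of $b$-$6j$ symbols and anti-de Sitter tetrahedra}, arXiv:2511.20953.

\bibitem{L} F. Luo, \emph{On a problem of Fenchel}, Geom. Dedicata 64 (1997).

\bibitem{M} J. Milnor, \emph{The Schl\"afli differential equality}, in Collected Papers, Vol. 1, Publish or Perish, 1994, 281--295.

\bibitem{MY} J. Murakami and M. Yano, \emph{On the volume of a hyperbolic and spherical tetrahedron}, Comm. Anal. Geom. 13 (2005), 379--400.

\bibitem{TeV} J. Teschner and G. Vartanov, \emph{$6j$ symbols for the modular double, quantum hyperbolic geometry, and supersymmetric gauge theories}, Lett. Math. Phys. 104 (2014).

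\bibitem{T} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes.

\bibitem{TV} V. Turaev and O. Viro, \emph{State sum invariants of $3$-manifolds and quantum $6j$-symbols}, Topology 31 (1992).

\bibitem{U} A. Ushijima, \emph{A volume formula for generalised hyperbolic tetrahedra}, in Non-Euclidean Geometries, Math. Appl. 581, Springer, 2006, 249--265.

\bibitem{Z} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.

\end{thebibliography}

\end{document}
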